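\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\EP}{EP}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

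\begin{document}
\title[Quaternion distinction via lattices]{Quaternion distinction of generic representations of $\GL_{2m}$ via lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/F$ be a quadratic extension of $p$-adic fields and $D\supset E$ the quaternion division algebra over $F$.
Suzuki gave a sufficient condition, in terms of unstable base change from $\U_{2m}$, for a generic representation of $\GL_{2m}(E)$ to be $\GL_m(D)$-distinguished.
We prove this theorem without the local trace formula of Beuzart-Plessis and without the meromorphic continuation of Blanc and Delorme.
Both are replaced by one finite complex, which comes from an elementary lemma on lattices.
\end{abstract}
\maketitle

\section*{Introduction}
Let $E/F$ be a quadratic extension of $p$-adic fields, with $p$ arbitrary.
A smooth representation of $G=\GL_{2m}(E)$ is \emph{distinguished} by a closed subgroup $H$ if its space of $H$-coinvariants is nonzero.
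We are interested in $H=\GL_m(D)$, where $D\supset E$ is the quaternion division algebra over $F$.

For the split form $\GL_{2m}(F)$, Flicker and Rallis \cite{Fl} predicted that distinction detects the unstable base change $bc_\chi$ from the quasi-split unitary group $\U_{2m}$.
This is known for generic representations.
Suzuki found the following counterpart for $\GL_m(D)$; its terminology is recalled in section 1.

\begin{thm}[{\cite[Theorems 0.1 and 6.2]{Su}}]\label{thm:intro}
Let $\pi$ be an irreducible generic representation of $\GL_{2m}(E)$.
Assume that its $L$-parameter is $bc_\chi\circ\phi'$, where $\phi'$ is an $L$-parameter of $\U_{2m}$ that is generic with respect to every non-degenerate character.
Then $\pi$ is $\GL_m(D)$-distinguished.
\end{thm}

Such a $\pi$ is induced from factors of two kinds: square-integrable representations with conjugate-orthogonal parameter of even dimension, and pairs $\Delta\times(\Delta^c)^\vee$.
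In \cite{Su}, each kind is handled by a substantial theorem.
For the first it is \cite[Theorem 1]{BP}, which Beuzart-Plessis obtains from a local trace formula for Galois pairs.
For the second it is the convergence and meromorphic continuation of open orbit integrals, due to Blanc and Delorme \cite{BD}.

We keep this decomposition of $\pi$ but use neither theorem.
The group $H$ is the centralizer of a semilinear map $J$, and $L\mapsto L+JL$ retracts the building of $G$ onto a subcomplex which is finite modulo $H$.
We show that the Schneider--Stuhler complex, restricted to this subcomplex, computes the $H$-homology of a representation (Proposition \ref{prop:finite}).
In degree zero, this lets us specialize invariant forms in a family, which settles the pairs.
Its Euler characteristic lets us compare $\GL_m(D)$ with $\GL_{2m}(F)$, which settles the square-integrable factors.
No truncation, estimate or analytic continuation is needed.
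The only result on distinction that we quote is the criterion for the split group (Theorem \ref{thm:split}), on which \cite{Su} also relies.
The other inputs are classical facts about $\GL_n(E)$ alone.

Several ideas come from earlier work.
Euler--Poincar\'e characteristics were brought into branching problems by Prasad (see \cite{Pr}).
The integral (\ref{eq:elliptic}) is the difference of two instances of the multiplicity formula of \cite{BP}; our point is that this difference is much easier to obtain than either term.
The orbits in Lemma \ref{lem:orbits} are a special case of \cite{M17}, and their treatment by smooth homology goes back to \cite{BD}; see also \cite{Ya}.
Lemma \ref{lem:lattice} is an explicit relative of the wavefront lemma \cite{SV}.
General results on finiteness and semicontinuity of multiplicities are in \cite{AAG, AS, CF}, and earlier uses of buildings for distinction are surveyed in \cite{Br}.
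For division algebras of odd index, Matringe \cite{M21} reduced the square-integrable case to the supercuspidal case of \cite{BP} by means of intertwining periods.
Our Lemma \ref{lem:sq} contains a related reduction.

The paper is arranged as follows.
Section 1 states the results we quote.
Section 2 constructs the finite complex and describes the $H$-orbits on Grassmannians.
Section 3 contains the two applications, and section 4 deduces the main theorem.

\section{Preliminaries}
We write $x\mapsto x^c$ for the conjugation of $E/F$, $\omega$ for the associated quadratic character of $F^\times$, and $\varpi$ for a uniformizer of $F$.
Fix a character $\chi$ of $E^\times$ extending $\omega$, so that $\chi\chi^c=1$.
Put $G_n=\GL_n(E)$, $\nu=|\det|_E$ and $\chi\pi=(\chi\circ\det)\otimes\pi$.
For a group $S$ containing the scalars $F^\times$, put $\bar S=S/F^\times$.
Representations are complex and smooth, but not necessarily admissible.

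\subsection{Representations of $WD_E$}
Let $\phi$ be a $2m$-dimensional representation of the Weil--Deligne group $WD_E$.
The corresponding $L$-parameter has the form $bc_\chi\circ\phi'$ exactly when $\phi$ is conjugate-orthogonal.
In that case, the conjugate-symplectic constituents of $\phi$ have even multiplicity, and the constituents which are not conjugate self-dual come in pairs $\varphi$, $(\varphi^c)^\vee$.
The component group has a $\Z/2\Z$-basis indexed by the distinct conjugate-orthogonal constituents $\varphi$.
Let $\eta$ be its character with values $(-1)^{\dim\varphi}$ on this basis.
For these facts, see \cite[Sections 4 and 8]{GGP}.

By definition \cite[Section 2.3]{Su}, $\phi'$ is \emph{generic with respect to every non-degenerate character} if $L(s,\Ad\circ\,\phi')$ is regular at $s=1$ and $\eta$ is trivial.
So the hypothesis of Theorem \ref{thm:intro} implies:
\begin{itemize}
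\item[($*$)] $\phi$ is a direct sum of irreducible conjugate-orthogonal representations of even dimension and of representations $\varphi\oplus(\varphi^c)^\vee$ with $\varphi$ irreducible.
\end{itemize}

The next criterion comes from the theory of Asai $L$-functions.

\begin{thm}[{\cite{Ka, M09}; see \cite[Theorem 4.9]{GMM}}]\label{thm:split}
An irreducible essentially square-integrable representation of $G_n$ is $\GL_n(F)$-distinguished if and only if its parameter is conjugate-orthogonal.
\end{thm}

\subsection{Zelevinsky classification}\label{ss:Zel}
We write $\times$ for normalized parabolic induction and $\Jac_{a,b}$ for the normalized Jacquet functor from $G_{a+b}$ to $G_a\times G_b$.
We use the following facts from \cite{Ze}.

A generic irreducible representation is the product, in any order, of the essentially square-integrable representations attached to the irreducible summands of its parameter.
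Each of these is a generalized Steinberg representation $\St_l(\rho)$, with $\rho$ a supercuspidal representation of some $G_k$.
Its parameter is $\phi_\rho\boxtimes\Sp(l)$, where $\Sp(l)$ is the $l$-dimensional irreducible representation of $\mathrm{SL}_2(\C)$.
For $i+j=l$,
\begin{equation}\label{eq:Jac}
\Jac_{ik,jk}\St_l(\rho)=\St_i(\rho\nu^{j/2})\boxtimes\St_j(\rho\nu^{-i/2}).
\end{equation}
For $l\ge2$, put $\rho'=\rho\nu^{(1-l)/2}$, $I_+=\St_{l-1}(\rho\nu^{1/2})\times\rho'$ and $I_-=\rho'\times\St_{l-1}(\rho\nu^{1/2})$.
If $\Lambda$ denotes the Langlands quotient of $I_+$, there are exact sequences
\begin{equation}\label{eq:ses}
0\to\St_l(\rho)\to I_+\to\Lambda\to0,\qquad 0\to\Lambda\to I_-\to\St_l(\rho)\to0.
\end{equation}

\subsection{Groups and representations}\label{ss:groups}
Let $V$ be an $n$-dimensional $E$-vector space and $G=\GL_E(V)$.
The building $\cB$ of $G$ is a contractible, locally finite simplicial complex of dimension $n-1$.
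Its vertices are the homothety classes of $\cO_E$-lattices in $V$, and its simplices are the chains of lattices stable under homothety.
Let $C_*(\cB)$ be its complex of oriented chains.

For a closed subgroup $\bar S$ of $\bar G$, let $\cH_i(\bar S,\cdot)$ be the left derived functors of the coinvariants $\xi\mapsto\xi_S$.
Representations compactly induced from compact open subgroups are projective, and the stabilizer in $\bar S$ of a simplex is compact and open.
Hence $C_*(\cB)\otimes\xi$ is a projective resolution of $\xi$, and $\cH_i(\bar S,\xi)=0$ for $i\ge n$.

Given an integer $e\ge1$, put $U_L=1+\varpi^e\End_{\cO_E}(L)$ for a lattice $L$.
For a simplex $\sigma$, let $U_\sigma$ be the group generated by the $U_L$ with $L\in\sigma$.
It is compact and open, it fixes each vertex of $\sigma$, and it shrinks to $\{1\}$ as $e\to\infty$.
We say that a representation $\pi$ of $G$ has \emph{level $e$} if it is generated by $\pi^{U_L}$.
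For a subcomplex $X$ of $\cB$, put
\[
C_*(X;\pi)=\bigoplus_{\sigma\subset X}[\sigma]\otimes\pi^{U_\sigma}\ \subset\ C_*(X)\otimes\pi.
\]
We quote four general results.
\begin{itemize}
\item[(R1)] In a Bernstein component, either all representations have level $e$, or none has a nonzero $U_L$-fixed vector \cite[3.9]{Be}. The first alternative holds for large $e$.
\item[(R2)] If $\pi$ has level $e$, then $C_*(\cB;\pi)$ is a resolution of $\pi$ \cite{SS93}, \cite[II.3.1]{SS97}.
\item[(R3)] If an element of the Hecke algebra of $\bar G$ has trace zero on all representations induced from irreducible representations of maximal proper Levi subgroups, then its regular non-elliptic orbital integrals vanish \cite[Theorem A]{Kaz}.
\item[(R4)] Let $\mathbb D$ be a central division algebra of degree $n$ over $E$. For an irreducible square-integrable $\Delta$, with character $\Theta_\Delta$, there is a finite-dimensional representation $\Delta'$ of $\mathbb D^\times$ with the same central character such that $\Theta_\Delta(g)=(-1)^{n-1}\tr\Delta'(g')$ whenever $g$ and $g'$ have the same irreducible characteristic polynomial \cite{DKV}.
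\end{itemize}

\section{Quaternion algebras and symmetric subgroups}
\subsection{Definitions}
For a nonzero $\tau\in\cO_F$, let $A=E\oplus EJ$ be the quaternion algebra with $J^2=\tau$ and $Jx=x^cJ$ for $x\in E$.
Suppose that $V$ is an $A$-module.
Since $A$ is simple, $V$ is determined up to isomorphism by $n=\dim_EV$.
Put
\[
\fh=\End_A(V),\qquad H=H(n)=\fh^\times\subset G.
\]
Then $\End_E(V)=E\otimes_F\fh$, and the trace and determinant take values in $F$ on $\fh$.
If $\tau=1$, then $H=\GL_n(F)$.
If $\tau$ is not a norm from $E$, then $A=D$, $n=2m$ and $H=\GL_m(D)$.
Sections 2 and 3 treat both cases together, and ``distinguished'' there means $H$-distinguished.

\subsection{Lattices}
Let $\cC$ be the full subcomplex of $\cB$ whose vertices are the lattices with $JL\subset L$.
The map
\[
r(L)=L+JL
\]
preserves inclusions and commutes with $H$ and with homotheties.
It is therefore an $H$-equivariant simplicial retraction $\cB\to\cC$.
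In particular, $\cC$ is contractible.

The group $H$ has finitely many orbits on the simplices of $\cC$.
Indeed, choose a maximal order $R$ of $A$ and $j\geq0$ with $\varpi^jR\subset\cO_E+\cO_EJ\subset R$.
A vertex $L$ of $\cC$ satisfies $\varpi^jRL\subset L\subset RL$, and $H$ is transitive on the $R$-stable lattices.
Fix a set $\Sigma$ of representatives of these orbits.
Note that it does not depend on $e$.

\begin{lem}\label{lem:lattice}
Let $L$ be a lattice and $L'=r(L)$.
Then $U_{L'}=(U_{L'}\cap H)(U_{L'}\cap U_L)$.
\end{lem}

\begin{proof}
Put $\fa=\End_{\cO_E}(L)$ and $\fa'=\End_{\cO_E}(L')$.
If $h\in\fh$ lies in $\fa+\fa'$, then $hL\subset L'$.
Hence $hJL=JhL\subset L'$ and $h\in\fa'$.
This shows that
\begin{equation}\label{eq:incl}
\fa\cap(\fh+\fa')\subset\fa'.
\end{equation}
Write $\cO_E=\cO_F\oplus\cO_F\alpha$ and define $\lambda\colon E\to F$ by $\lambda(x+y\alpha)=y$.
For the $F$-bilinear form $\lambda(\tr XY)$ on $\End_E(V)$, the lattices $\fa$ and $\fa'$ are self-dual, and $\fh$ is its own orthogonal complement.
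The dual of (\ref{eq:incl}) is thus $\fa'\subset\fa+(\fh\cap\fa')$, that is,
\[
\fa'=(\fh\cap\fa')+(\fa\cap\fa').
\]
Let $u=1+\varpi^eX$ with $X\in\fa'$.
By Nakayama's lemma, we also have $\fa'=(\fh\cap\fa')u+(\fa\cap\fa')$.
Write $X=X_1u+X_2$ accordingly.
Then $u=(1-\varpi^eX_1)^{-1}(1+\varpi^eX_2)$.
\end{proof}

\begin{prop}\label{prop:finite}
If $\pi$ is a representation of $\bar G$ of level $e$, then $\cH_*(\bar H,\pi)$ is the homology of the complex
\[
C_*(\cC;\pi)_H=\bigoplus_{\sigma\in\Sigma}(\varepsilon_\sigma\otimes\pi^{U_\sigma})_{H_\sigma}.
\]
Here $H_\sigma$ is the stabilizer of $\sigma$ and $\varepsilon_\sigma$ is its orientation character.
\end{prop}

\begin{proof}
By (R2) and the contractibility of $\cC$, the map $r\otimes1\colon C_*(\cB;\pi)\to C_*(\cC)\otimes\pi$ is a morphism of projective resolutions of $\pi$ over $\bar H$.
So it induces a quasi-isomorphism
\[
\Phi\colon C_*(\cB;\pi)_H\to(C_*(\cC)\otimes\pi)_H.
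\]
As the groups $\bar H_\sigma$ are compact, $C_*(\cC;\pi)_H$ is a subcomplex of both sides, and $\Phi$ is the identity on it.
It suffices to prove that $\Phi$ takes its values in this subcomplex.
Indeed, the resulting map $C_*(\cB;\pi)_H\to C_*(\cC;\pi)_H$ is then injective on homology and has a section.

Write $p_K$ for averaging over a compact group $K$.
Let $\sigma$ be a simplex of $\cB$, let $v\in\pi^{U_\sigma}$, and put $K=H\cap U_{r(\sigma)}$.
Since $K$ fixes the vertices of $r(\sigma)$, the chains $r[\sigma]\otimes v$ and $r[\sigma]\otimes p_Kv$ have the same image in the coinvariants.
Let $L\in\sigma$ and $L'=r(L)$.
By Lemma \ref{lem:lattice}, and because $K$ normalizes $U_{L'}$,
\[
p_Kv=p_K\,p_{H\cap U_{L'}}v=p_K\,p_{U_{L'}}v=p_{U_{L'}}\,p_Kv.
\]
Thus $p_Kv$ is fixed by every such $U_{L'}$, hence by $U_{r(\sigma)}$.
\end{proof}

\subsection{Double coset decomposition}
Let $n=n_1+n_2$ with $n_1,n_2>0$.
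Let $\pi_i$ be a representation of $G_{n_i}$, and assume that $F^\times$ acts trivially on $\pi=\pi_1\times\pi_2$.
Consider the integers $b\ge0$ for which $a=n_1-b$ and $d=n_2-b$ are non-negative, and even if $A=D$.
Put
\[
M_b=H(a)\times G_b\times H(d),\qquad \xi_b=\Jac_{a,b}\pi_1\boxtimes\Jac_{b,d}\pi_2,
\]
where $(h,g,h')\in M_b$ acts on $\xi_b$ as $(h,g,g^c,h')$.

\begin{lem}\label{lem:orbits}
The restriction of $\pi$ to $H$ has a finite filtration with one graded piece $\pi[b]$ for each such $b$, and
\[
\cH_*(\bar H,\pi[b])\cong\cH_*(\bar M_b,\xi_b).
\]
The piece $\pi[0]$, when it occurs, is a quotient of $\pi$.
\end{lem}

\begin{proof}
Let $W\subset V$ be an $E$-subspace of dimension $n_1$, with stabilizer $P$ in $G$.
The spaces $V'=W\cap JW$ and $W+JW$ are $A$-modules.
Choose an $E$-complement $Y$ of $V'$ in $W$ and an $A$-complement $V''$ of $W+JW$ in $V$.
Then
\[
V=V'\oplus Y\oplus JY\oplus V'',
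\]
with summands of dimensions $(a,b,b,d)$.
So the $H$-orbits on the Grassmannian are classified by $b$.
They are locally closed, and the orbit with $b=0$ is closed.
This gives the filtration, with $\pi[b]=\ind_S^H(\delta_P^{1/2}\pi_1\boxtimes\pi_2)$ and $S=P\cap H$.
Here $\ind$ is unnormalized compact induction.

We have $S=M_b\ltimes N$, where $N$ is the unipotent radical of the stabilizer in $H$ of the flag $V'\subset W+JW$.
Since $\Hom_A(Y\oplus JY,V')=\Hom_E(Y,V')$ and $\Hom_A(V'',Y\oplus JY)=\Hom_E(V'',JY)$, the image of $N$ in $G_{n_1}\times G_{n_2}$ is the full unipotent radical of type $(a,b),(b,d)$.
Shapiro's lemma and the exactness of $N$-coinvariants give
\[
\cH_*(\bar H,\pi[b])\cong\cH_*(\bar M_b,\delta_S^{-1}\delta_Q^{1/2}\xi_b),
\]
where $Q\subset G$ is the parabolic subgroup of type $(a,b,b,d)$.
The Lie algebra of the unipotent radical of $Q$ is $(E\otimes_F\mathrm{Lie}\,N)\oplus\Hom_E(JY,Y)$, and $M_b$ preserves the Haar measure of the second summand.
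Hence $\delta_Q=\delta_S^2$ on $M_b$.
\end{proof}

A central element $z$ of $M_b$ acts trivially on homology.
Therefore
\begin{equation}\label{eq:vanish}
\cH_*(\bar H,\pi[b])=0\quad\text{if $z-1$ is invertible on $\xi_b$}.
\end{equation}
We will always take for $z$ the scalar $\varpi$ in one of the three factors of $M_b$.

\begin{cor}\label{cor:generic}
Suppose that $\pi_1$ and $\pi_2$ are irreducible, and put $\pi(s)=\pi_1\nu^{s/n_1}\times\pi_2\nu^{-s/n_2}$.
For all but finitely many real $s$,
\[
\cH_*(\bar H,\pi(s))\cong
\begin{cases}
\cH_*(\bar G_{n_1},\pi_1\otimes\pi_2^c)&\text{if }n_1=n_2,\\
0&\text{otherwise}.
\end{cases}
\]
\end{cor}

\begin{proof}
If $a>0$, take $z=\varpi\in H(a)$.
As Jacquet modules have finite length, the action of $z$ on $\xi_b$ is annihilated by a nonzero polynomial.
Twisting by $s$ multiplies this action by $|\varpi|_E^{as/n_1}$, so (\ref{eq:vanish}) applies for all but finitely many $s$.
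The same holds if $d>0$.
Only the piece with $a=d=0$ remains.
\end{proof}

\section{Distinguished representations}
\subsection{Induced representations}

\begin{prop}\label{prop:induced}
\begin{itemize}
\item[(1)] If $\pi_1$ and $\pi_2$ are distinguished representations of $\bar G_{n_1}$ and $\bar G_{n_2}$, then $\pi_1\times\pi_2$ is distinguished.
\item[(2)] For every irreducible representation $\Delta$ of $G_k$, the representation $\Delta\times(\Delta^c)^\vee$ of $\bar G_{2k}$ is distinguished.
\end{itemize}
\end{prop}

\begin{proof}
(1) By Lemma \ref{lem:orbits}, the quotient $\pi[0]$ has coinvariants $(\pi_1)_{H(n_1)}\otimes(\pi_2)_{H(n_2)}\ne0$.

(2) Let $\mathcal R=\C[t,t^{-1}]$.
Let $\Pi$ be induced from the twist of $\Delta\boxtimes(\Delta^c)^\vee$ by the $\mathcal R$-valued character $(g_1,g_2)\mapsto t^{\mathrm{val}(\det g_1/\det g_2)}$.
Its specializations at $t>0$ are the representations $\pi(s)$ of Corollary \ref{cor:generic}, and each $\Pi^{U_L}$ is finitely generated over $\mathcal R$.
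By (R1), $\Pi$ has level $e$ for some $e$.
Proposition \ref{prop:finite} in degree zero then shows that $\Pi_H$ is a finitely generated $\mathcal R$-module.
By Corollary \ref{cor:generic}, infinitely many of its fibers equal $(\Delta\otimes\Delta^\vee)_{G_k}\neq0$.
So it has a nonzero free summand, and its fiber $(\Delta\times(\Delta^c)^\vee)_H$ at $t=1$ is nonzero.
\end{proof}

\subsection{Comparison of the two forms}
For a representation $\pi$ of $\bar G$ of finite length, put $\EP_H(\pi)=\sum_i(-1)^i\dim\cH_i(\bar H,\pi)$.
This is finite by Proposition \ref{prop:finite}.

\begin{prop}\label{prop:compare}
Let $n=2m$, and let $\Delta$ be an irreducible square-integrable representation of $\bar G$.
Then $\EP_H(\Delta)-\EP_H(\chi\Delta)$ has the same value for $H=\GL_n(F)$ and for $H=\GL_m(D)$.
\end{prop}

\begin{proof}
\underline{Step 1.}
There is a locally constant function $\theta$ on $\bar G$, depending only on the characteristic polynomial, which equals $\Theta_\Delta$ on the regular elliptic set.

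To see this, let $\mathcal P$ be the space of monic polynomials of degree $n$ over $E$ with nonzero constant term, modulo scaling of the roots by $F^\times$.
It is Hausdorff, locally compact and totally disconnected.
In the notation of (R4), the compact group $\mathbb D^\times/F^\times$ maps continuously to $\mathcal P$, and the fibers are conjugacy classes.
So $(-1)^{n-1}\tr\Delta'$ descends to a locally constant function on a compact subset of $\mathcal P$.
Extend it to a locally constant function on $\mathcal P$ and pull it back to $\bar G$.

\underline{Step 2.}
For $\sigma\in\Sigma$, let $f_\sigma$ be the function $(-1)^{\dim\sigma}\vol(\bar H_\sigma)^{-1}\varepsilon_\sigma$ on $\bar H_\sigma$, extended by zero to $\bar H$.
Put $f=\sum_{\sigma\in\Sigma}f_\sigma$.
Put $\kappa(h)=1-\omega(\det h)$, which is a function on $\bar H$ because $n$ is even.
We claim that
\begin{equation}\label{eq:EP}
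\EP_H(\Delta)-\EP_H(\chi\Delta)=\int_{\bar H}f(h)\kappa(h)\theta(h)\,dh.
\end{equation}

Choose $e$ so large that $\Delta$ has level $e$, that $\chi\circ\det$ is trivial on the groups $U_L$, and that $\theta(hu)=\theta(h)$ for all $\sigma\in\Sigma$, $h\in H_\sigma$ and $u\in U_\sigma$.
Define an element $\mu$ of the Hecke algebra of $\bar G$, viewed as a measure, by
\[
\int_{\bar G}\psi\,d\mu=\sum_{\sigma\in\Sigma}\int_{\bar H}\int_{U_\sigma}f_\sigma(h)\kappa(h)\psi(hu)\,du\,dh,\qquad\vol(U_\sigma)=1.
\]
By Proposition \ref{prop:finite}, every $\pi$ of finite length and level $e$ satisfies
\[
\tr\pi(\mu)=\EP_H(\pi)-\EP_H(\chi\pi).
\]
Consider a family $\pi(s)$ as in Corollary \ref{cor:generic}.
Since $\chi\chi^c=1$, that corollary gives the same homology for $\pi(s)$ and $\chi\pi(s)$ for almost all $s$.
If the family has level $e$, it follows that $\tr\pi(s)(\mu)=0$ for almost all $s$, and hence for $s=0$ by continuity.
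Otherwise $\pi(0)(\mu)=0$ by (R1).
So by (R3), the regular non-elliptic orbital integrals of $\mu$ vanish.
The Weyl integration formula now gives
\[
\tr\Delta(\mu)=\int_{\bar G}\Theta_\Delta\,d\mu=\int_{\bar G}\theta\,d\mu.
\]
By the choice of $e$, this is (\ref{eq:EP}).

\underline{Step 3.}
We compute the orbital integrals of $f$ by the argument of Kottwitz \cite[Section 2]{Ko}.
Let $\gamma\in H$ be regular semisimple, with centralizer $T$ in $H$.
The fixed point set $\cC^\gamma$ is a retract of the convex set $\cB^\gamma$, so it is empty or contractible.
Its cells are the sets $\sigma^\gamma$ with $\gamma\sigma=\sigma$, and $(-1)^{\dim\sigma}\varepsilon_\sigma(\gamma)=(-1)^{\dim\sigma^\gamma}$.
Therefore
\[
\int_{\bar T\bs\bar H}f(x^{-1}\gamma x)\,dx=\sum_{\sigma^\gamma}\frac{(-1)^{\dim\sigma^\gamma}}{\vol(\bar T\cap\bar H_\sigma)},
\]
where the sum runs over the $T$-orbits of cells of $\cC^\gamma$.
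It is finite because the conjugacy class of $\gamma$ is closed.

Choose a discrete cocompact subgroup $\Gamma\cong\Z^j$ of $\bar T$.
It acts freely on the cells, and the sum is $\vol(\bar T/\Gamma)^{-1}$ times the Euler characteristic of $\Gamma\bs\cC^\gamma$.
If $j>0$, this space is empty or homotopy equivalent to a $j$-dimensional torus, so the sum is $0$.
If $j=0$, the compact group $\bar T$ fixes a point of $\cB$, hence of $\cC$, so the sum is $\vol(\bar T)^{-1}$.

For either $H$, the conjugacy classes of maximal tori with $\bar T$ compact correspond to the isomorphism classes of field extensions $F'/F$ of degree $n$.
By the Weyl integration formula on $\bar H$, the right side of (\ref{eq:EP}) equals
\begin{equation}\label{eq:elliptic}
\sum_{F'}\frac1{|\Aut(F'/F)|}\int_{F'^\times/F^\times}\Bigl|\prod_{i\ne i'}\Bigl(1-\frac{t_i}{t_{i'}}\Bigr)\Bigr|_F\,\kappa(t)\theta(t)\,dt.
\end{equation}
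Here $dt$ has total mass one, and the $t_i$ are the roots of the characteristic polynomial of $t$ for $F'/F$.
Since $\kappa(t)$ and $\theta(t)$ depend only on this polynomial, (\ref{eq:elliptic}) does not depend on $H$.
\end{proof}

\section{Main theorem}

\begin{lem}\label{lem:sq}
Let $\Delta$ be an irreducible essentially square-integrable representation of $G_{2m}$ with conjugate-orthogonal parameter.
Then $\Delta$ is $\GL_m(D)$-distinguished.
\end{lem}

\begin{proof}
Write $\Delta=\St_l(\rho)$, with $\rho$ a supercuspidal representation of $G_k$.
Then $\rho^c\cong\rho^\vee$, so the central character of $\rho$ is unitary.
By Theorem \ref{thm:split}, $\Delta$ is $\GL_{2m}(F)$-distinguished, and in particular trivial on $F^\times$.
The twist $\chi\Delta$ is also trivial on $F^\times$.
It is not $\GL_{2m}(F)$-distinguished, because its parameter is irreducible and conjugate-symplectic.

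When $l\ge2$, apply Lemma \ref{lem:orbits} to the representations $I_\pm$ in (\ref{eq:ses}), for either choice of $H$.
As $\rho'$ is supercuspidal, $\xi_b=0$ unless $b=0$ or $b=k$.
The piece with $b=0$ has no homology by (\ref{eq:vanish}), since the central character of $\rho'$ is not unitary.
Hence
\begin{equation}\label{eq:Ipm}
\cH_*(\bar H,I_\pm)\cong\cH_*(\bar M_k,\xi_k).
\end{equation}
We argue by induction on $l$.

\underline{Case 1.} Suppose $l\le2$.
We first show that $\cH_i(\bar H,\Delta)=0$ for $i>0$, for either choice of $H$.
Being supercuspidal, $\rho$ is a direct summand of a representation compactly induced from $F^\times K$, with $K$ compact and open.
If $l=1$, Mackey's formula then shows that $\Delta$ is projective over $\bar H$.
If $l=2$, the projection formula shows that $\xi_k=\rho\otimes\rho^\vee$ is projective over $\bar M_k=\bar G_k$.
So $I_\pm$ have no higher homology, and (\ref{eq:ses}) gives
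\[
\cH_i(\bar H,\Delta)\cong\cH_{i+1}(\bar H,\Lambda)\cong\cH_{i+2}(\bar H,\Delta)\qquad(i\ge1).
\]
These groups vanish for large $i$, hence for all $i\geq1$.

The same argument applies to $\chi\Delta=\St_l(\chi\rho)$.
Proposition \ref{prop:compare} therefore reads
\[
\dim\Delta_{\GL_m(D)}-\dim(\chi\Delta)_{\GL_m(D)}=\dim\Delta_{\GL_{2m}(F)}-\dim(\chi\Delta)_{\GL_{2m}(F)}.
\]
The right side is positive, so $\Delta_{\GL_m(D)}\ne0$.

\underline{Case 2.} Suppose $l\ge3$, and let $H=\GL_m(D)$.
For $I_+$, formula (\ref{eq:Jac}) gives
\[
\xi_k=\St_{l-2}(\rho\nu)\boxtimes\rho\nu^{(3-l)/2}\boxtimes\rho\nu^{(1-l)/2}.
\]
The element $\varpi\in G_k$ acts on it by a scalar of absolute value $|\varpi|_E^{k(2-l)}\neq1$.
By (\ref{eq:vanish}) we get $(I_+)_H=0$, and so $\Lambda_H=0$.
The second sequence in (\ref{eq:ses}) then gives $\Delta_H\cong(I_-)_H$.
For $I_-$, we have
\[
\xi_k=\rho\nu^{(1-l)/2}\boxtimes\rho\nu^{(l-1)/2}\boxtimes\St_{l-2}(\rho).
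\]
Hence by (\ref{eq:Ipm}),
\[
\Delta_H\cong(\rho\otimes\rho^\vee)_{G_k}\otimes\St_{l-2}(\rho)_{\GL_{m-k}(D)}.
\]
Since $\Sp(l-2)$ and $\Sp(l)$ are self-dual of the same sign, the parameter of $\St_{l-2}(\rho)$ is conjugate-orthogonal.
So the right side is nonzero by the induction hypothesis.
\end{proof}

\begin{thm}\label{thm:main}
An irreducible generic representation $\pi$ of $G_{2m}$ whose parameter satisfies $(*)$ is $\GL_m(D)$-distinguished.
In particular, Theorem \ref{thm:intro} holds.
\end{thm}

\begin{proof}
By ($*$) and section \ref{ss:Zel}, $\pi$ is a product of representations as in Lemma \ref{lem:sq} and of representations $\Delta\times(\Delta^c)^\vee$.
Each factor is trivial on $F^\times$, and is distinguished by Lemma \ref{lem:sq} or by Proposition \ref{prop:induced} (2).
The product is distinguished by Proposition \ref{prop:induced} (1).
\end{proof}

\begin{rem}
Condition ($*$) is weaker than the hypothesis of Theorem \ref{thm:intro}, since it allows conjugate-orthogonal constituents of odd dimension with even multiplicity.
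By the classification in \cite[Theorem 5.2]{Su}, it is also necessary for a generic representation to be $\GL_m(D)$-distinguished.
That direction is not part of Theorem \ref{thm:intro}, and we neither use nor reprove it.
\end{rem}

\end{document}
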